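# Can a different prior rescue constrained supersymmetry?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper bounds on Bayes factors for the constrained minimal supersymmetric standard model (CMSSM) with $\mu>0$ and neutralino dark matter. The comparison model is an untuned Standard Model with a dark sector. Earlier results were numerical estimates for individual priors. Ours are analytic, hold at leading order for whole classes of priors, need no upper limit on the superpartner masses, and do not use the muon anomalous magnetic moment. The $Z$ mass and the null results of LEP, the LHC and LUX-ZEPLIN reduce the odds of the CMSSM by a factor of at least 300. This holds for a logarithmic prior on the overall scale, any non-increasing priors on $\mu$ and $M_0/M_{1/2}$, and arbitrary priors on $A_0/M_{1/2}$ and $\tan\beta$. For wide logarithmic priors, the partial Bayes factor of the null results alone is below $1/590$. The Higgs mass can return at most a factor of 35.

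## 1 Introduction

Supersymmetry protects the weak scale from large quantum corrections and supplies a dark matter candidate [1]. Its best studied realisation, the CMSSM, has a common scalar mass $M_0$, gaugino mass $M_{1/2}$ and trilinear coupling $A_0$ at the unification scale. Since the superpartners can always be made heavier, null searches lower its plausibility without excluding it.

Several authors have measured this loss.

- Balázs et al. [2] found a partial Bayes factor of about 1:200 against the CMSSM, for two priors with $M_0,M_{1/2}<2$ TeV. Without the muon $g-2$ anomaly their factor weakened to 1:8 or 1:26. That anomaly is absent from the current Standard Model evaluation [3].
- Strumia [4], following [5], conditioned on the $Z$ mass. He found that 0.9% of the parameter space survived the early LHC if the Higgs mass was ignored.
- Fowlie [6] obtained about 1:500 from LHC Run 1, including the Higgs mass, for one wide logarithmic prior. Related evidence calculations appear in [7].
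- Fowlie and Herrera [8] bounded the Bayes factor by the smallest fine-tuning in the model. For $\mu$ this bound is weak because of the focus point [9]. They suggested that the small prior volume of that region might make it unimportant.

The numbers in [2,4,6] each belong to particular priors, and a reader with other priors cannot use them. We therefore follow the robust Bayesian approach [10] and bound the Bayes factor over classes of priors. The LUX-ZEPLIN (LZ) limit [11] makes this possible. It forces either $\mu$ or the gaugino masses to be large. The first case pays the usual fine-tuning penalty. The second contains the focus point, whose contribution we bound explicitly. To our knowledge these are the first decisive bounds on the CMSSM Bayes factor that are uniform in the prior.

Section 2 defines the Bayesian updates. Sections 3 and 4 treat the two evidences, and section 5 gives the likelihood. Results are in section 6 and conclusions in section 7. Two derivations are placed in appendices. Masses are in TeV unless a unit is shown.

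## 2 Bayesian updating and partial Bayes factors

We use two data sets. The training data $d_1$ are the weak scale $v$, or equivalently $m_Z$, together with the gauge couplings and fermion masses. The inference data $d_2$ are the null results of section 5. The Bayes factor of the CMSSM against the reference model SM+DM splits as in [2]:

$$B=\frac{P(d_1,d_2|\text{CMSSM})}{P(d_1,d_2|\text{SM+DM})}=B_T(d_1)\,B_I(d_2|d_1). \tag{1}$$

We bound both the total factor $B$ and the partial factor $B_I$. The Higgs mass is added as a last update in section 6.3.

Our baseline is of the type used in [4,6]. That of [2] also contained LEP sparticle limits, the relic density and precision data. We assume that the lightest superpartner makes up the dark matter, but neither model is scored on its abundance. We also work at fixed measured dimensionless couplings, whose prior factors cancel at leading order for logarithmic priors [6,12].

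## 3 Evidences for the Standard Model

The reference is the "puzzle" model of Fichet [13], in which the weak scale is an input. It has a constant prior density $p_0$ in $\ln v$ and suffers no hierarchy penalty. As in [2], its dark sector is unaffected by the null searches. Hence

$$P(d_1|\text{SM+DM})=P(d_1,d_2|\text{SM+DM})=p_0 .$$

For its Higgs mass we adopt the prior described in [2], a Gaussian in $\log_{10}m_h$ centred at 90 GeV with width 0.15. Its density at 125.2 GeV is $0.0058\ \text{GeV}^{-1}$.

## 4 Evidences for the CMSSM

### 4.1 Electroweak symmetry breaking

Write $M=M_{1/2}$, $s=\sin2\beta$ and $c=|\cos2\beta|$. We take $\mu>0$ and $2\le\tan\beta\le60$, so that $0.0333\le s\le0.8$. The minimisation condition is

$$U-\mu^2=\frac{\bar m^2}{2}\,\frac{v^2}{\hat v^2},\qquad U=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}, \tag{2}$$

where $\hat v$ is the observed value of $v$. The vacuum is stable if $m_{H_u}^2+m_{H_d}^2+2\mu^2>0$.

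We consider two values of $\bar m$.

- **(T)** At tree level $\bar m=m_Z$. This is the convention of the natural priors in [2,6].
- **(R)** With a radiatively corrected quartic coupling, $\bar m=m_h/c$. This follows because the light doublet has squared mass $-c^2(U-\mu^2)$ near the critical point, and this must equal $-m_h^2/2$. We set $m_h=125.2$ GeV. A lighter Higgs would strengthen the bounds.

In both cases $\bar m\ge m_Z$ and $\bar m^2/2\le0.022$.

By *leading order* we mean eq. (2), with one-loop gauge and top-Yukawa running to a fixed scale of 2 TeV, and tree-level neutralino scattering through the light Higgs. All our bounds refer to this approximation.

The running gives $M_1=0.458M$, $M_2=1.85M_1$ and $M_3=4.73M_1$. Appendix A shows that, for every $A_0$,

$$U=Q-c_0M_0^2,\qquad Q\ge0.74M^2\ge3.5M_1^2,\qquad c_0\le1-\frac{0.852}{c}. \tag{3}$$

Here $Q$ is a quadratic form in $M$ and $A_0$, and $c_0$ depends only on $\tan\beta$. It also shows that

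$$m_{H_u}^2+m_{H_d}^2>0\quad\text{if }|A_0|\le5M\text{ and }M_0\ge eM. \tag{4}$$

### 4.2 Priors and ranges

We describe the soft terms by a scale $S=\max(M_0,M)$ and a direction $n=(x,a,s)$, where $x=\ln(M_0/M)$ and $a=A_0/M$. Only two properties of the prior are needed:

$$\pi(\ln S,\ln\mu\,|\,n)\le\rho\,p_0,\qquad \pi(x\,|\,a,s)\le\rho'. \tag{5}$$

The joint prior of $a$ and $s$ is arbitrary, and may even be a point mass.

Suppose that $S$ has the same logarithmic prior as the weak scale in the reference model. Then $\rho$ is the largest conditional density of $\ln\mu$. A logarithmic prior on $\mu$ spanning $\ell$ e-folds has $\rho=1/\ell$. Any non-increasing density $p(\mu)$ has $\rho\le1$, because

$$\mu\,p(\mu)\le\int_0^\mu p(\mu')\,d\mu'\le1 .$$

Likewise any non-increasing density of $M_0/M$ has $\rho'\le1$. Flat, half-Gaussian and exponential priors of every width are therefore covered.

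### 4.3 The evidence along one direction

As in [5,12], we integrate out the measurement of the weak scale. By eq. (2) its likelihood is

$$\delta(\ln v-\ln\hat v)=\bar m^2\,\delta(U-\mu^2-\bar m^2/2).$$

At fixed $n$ we have $U\propto S^2$, and directions with $U\le0$ contribute nothing. For the others, integration over $\ln S$ gives

$$Z(n)=\int d\ln\mu\;\pi(\ln S,\ln\mu|n)\,\frac{\bar m^2}{2\mu^2+\bar m^2}\,\mathcal L . \tag{6}$$

Here $S$ solves $U=\mu^2+\bar m^2/2$, and $\mathcal L\in\{0,1\}$ imposes stability and any experimental cuts. We will use the integral

$$\int_{\mu_1}^\infty\frac{d\mu}{\mu}\,\frac{\bar m^2}{2\mu^2+\bar m^2}=\frac12\ln\Big(1+\frac{\bar m^2}{2\mu_1^2}\Big)\le\frac{\bar m^2}{4\mu_1^2}. \tag{7}$$

## 5 Likelihood function

### 5.1 Collider searches

The LEP chargino limit [14] is imposed as $\mu\ge0.09$.

ATLAS excludes gluinos up to 2.3–2.4 TeV in simplified models with a light neutralino [15]. To allow for cascade decays and for the difference between pole and running masses, we require only $M_3\ge1.9$. This implies $M_1\ge0.40$.

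### 5.2 LZ limits

The lightest superpartner must be a neutralino. We denote its mass by $m$. For the 4.2 tonne-year LZ limit [11] we use the linear form given in eq. (5.1) of [16], held constant below 0.1 TeV:

$$\sigma_{\rm SI}\le3\times10^{-47}\,\text{cm}^2\times\max(m,0.1). \tag{8}$$

For $\mu>0$ the omitted heavy-Higgs exchange adds to the amplitude [17].

Numerical studies have shown that LZ requires heavy higgsinos or heavy gauginos [16,18]. We need a version that holds at every point. Appendix B shows that any point passing the cuts has $M_0\ge0.2M$ and satisfies

$$\mu\ge\mu_*(s)\equiv1.15+1.65\,s\qquad\text{or}\qquad M_1>M_*(s)\equiv2.7\,(1+s)^{2/3}. \tag{9}$$

We do not include the single high-energy recoil recently reported by LZ [19].

## 6 Results

### 6.1 Total Bayes factors

We split eq. (6) at $\mu=\mu_*$. By eqs. (5) and (7), the part with $\mu\ge\mu_*$ contributes at most $\rho\bar m^2/(4\mu_*^2)$ to $Z(n)/p_0$. It vanishes when $M_0<0.2M$.

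The part with $0.09\le\mu<\mu_*$ requires $M_1>M_*$. Since $U=\mu^2+\bar m^2/2$, the direction must then satisfy

$$0<\frac{U}{M_1^2}<\epsilon\equiv\frac{\mu^2+\bar m^2/2}{M_*^2}. \tag{10}$$

This is the focus point strip. On the whole range of $s$,

$$M_*^2(3.5-\epsilon)\ge25.5(1+s)-(1.33+6.6s)-0.022>24. \tag{11}$$

At fixed $a$ and $s$, eq. (3) gives $U/M_1^2=\kappa-\kappa'e^{2x}$, with constants $\kappa\ge3.5$ and $\kappa'$. If $\kappa'\le0$ the strip is empty. Otherwise its width in $x$ is

$$\frac12\ln\frac{\kappa}{\kappa-\epsilon}\le\frac{\epsilon}{2(3.5-\epsilon)} .$$

The factor $\mu^2+\bar m^2/2$ in $\epsilon$ cancels the denominator of the weight in eq. (6). Light higgsinos are less tuned, but they occupy a proportionally thinner strip.

After integration over $x$, the contribution per unit $\ln\mu$ is therefore at most $\rho\rho'\bar m^2/(4\times24)$. The range of $\ln\mu$ is at most $\ln(2.47/0.09)<3.32$, and $3.32/24<0.14$. Adding the two parts gives our main bound,

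$$\boxed{\;B\le\frac{\rho}{4}\left\langle\bar m^2\left[\frac{\theta(M_0-0.2M)}{(1.15+1.65\sin2\beta)^2}+0.14\,\rho'\right]\right\rangle\;} \tag{12}$$

where $\theta$ is the step function and the angle brackets denote the prior average over directions.

Now take $\rho,\rho'\le1$ and replace $\theta$ by 1. The quantity being averaged is convex in $s$, so it is largest at an endpoint. The maximum is $0.829\,m_Z^2$ in case (T) and $0.845\,m_h^2$ in case (R). For every prior on $A_0/M_{1/2}$ and $\tan\beta$,

$$B<1/580\quad\text{(T)},\qquad B<1/300\quad\text{(R)}. \tag{13}$$

The bound improves if $s$ is uniform, which corresponds to a flat prior on the soft Higgs mixing term at fixed diagonal masses. Elementary integration then gives

$$\langle\mu_*^{-2}\rangle<0.336,\qquad\langle c^{-2}\mu_*^{-2}\rangle<0.42,\qquad\langle c^{-2}\rangle<1.39. \tag{14}$$

### 6.2 Partial Bayes factors

To bound $B_I=B/B_T$ we also need a lower bound on $B_T$. We take the following independent priors:

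- $S$ logarithmic, on a range containing $[10\text{ GeV},10^7\text{ GeV}]$;
- $\mu$ logarithmic, from $\mu_{\min}\le10$ GeV to any value above 1 TeV;
- $x$ uniform on $[-X,X]$, with $2\le X\le7$;
- $s$ uniform;
- $a$ with any distribution on $[-5,5]$.

The density $\pi(\ln S,\ln\mu|n)$ now equals $\rho p_0$ throughout its support, and $\rho'=1/(2X)$.

Keep only the directions with $x\ge1$ and $c\le0.852$. Their prior probability exceeds $0.36(X-1)/(2X)$. They have $U>0$ by eq. (3), and by eq. (4) they are stable for every $\mu$. They also satisfy $0.74e^{-2X}\le U/S^2<5$, the upper bound following from eq. (A.4). The solution for $S$ thus lies within its prior range for all $\mu\le1$.

The integrand of eq. (6) increases with $\bar m$. Setting $\bar m=m_Z$ and integrating from $\mu_{\min}$ to 1 TeV with eq. (7), we obtain

$$B_T\ge\rho\,\frac{0.36(X-1)}{2X}\,\ln\frac{64\text{ GeV}}{\mu_{\min}}. \tag{15}$$

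In eq. (12), the condition $M_0\ge0.2M$ has probability at most $(X+1.61)/(2X)$. When we divide by eq. (15), both $\rho$ and the normalisation of the reference model cancel:

$$\boxed{\;B_I\le\frac{(X+1.61)\,\langle\bar m^2/\mu_*^2\rangle+0.14\,\langle\bar m^2\rangle}{1.44\,(X-1)\,\ln(64\text{ GeV}/\mu_{\min})}\;} \tag{16}$$

This bound does not depend on the upper ends of the priors on $S$ and $\mu$.

### 6.3 Bayes factors and their interpretation

Table 1 evaluates eqs. (12) and (16) using eq. (14).

**Table 1.** Upper bounds on the Bayes factors. The values of $X$ and $\mu_{\min}$ in row 3 are modelled on the mass ranges of [2], and those in rows 4 and 5 on the ranges of [6]. Every entry is decisive on the Jeffreys scale, whose threshold is 1:100.

| | Priors | Factor | (T) | (R) |
|---|---|---|---|---|
| 1 | $\rho,\rho'\le1$; arbitrary $a$ and $\tan\beta$ | $B$ | 1:580 | 1:300 |
| 2 | As row 1, with uniform $s$ | $B$ | 1:1000 | 1:410 |
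| 3 | $X=\ln200$, $\mu_{\min}=10$ GeV | $B_I$ | 1:560 | 1:230 |
| 4 | $X=\ln1000$, $\mu_{\min}=1$ GeV | $B_I$ | 1:1400 | 1:590 |
| 5 | As row 4, with $\mu$ up to the Planck mass ($\rho\le1/42$) | $B$ | 1:92000 | 1:39000 |

The closest earlier result for null searches alone is the survival fraction of about 1:110 in [4]. Rows 3 and 4 improve on it by factors of two and five in case (R), and they are bounds for families of priors. They are also stronger than the figures 1:200 and 1:500 of [2,6], respectively. Those figures, however, include Higgs data, and [2] uses a different baseline.

Ref. [2] found sparticle searches and direct detection to be nearly irrelevant. With present data and the $Z$ mass as baseline, they are decisive by themselves.

The Higgs mass is a separate update, and it can favour the CMSSM if the prior happens to predict it well. With a Gaussian theory error of 2 GeV, as in [6], its likelihood is at most $0.2\ \text{GeV}^{-1}$. By section 3, its partial Bayes factor is then at most

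$$0.2/0.0058<35$$

for every CMSSM prior and every calculation of $m_h$. A smaller theory error raises this ceiling in inverse proportion.

With the Higgs mass included, row 5 gives $B<1/1100$ in case (R). This total includes the cost of not explaining the size of $\mu$. Row 4 gives only $B_I<1/16$, and row 1 gives $B<1/8$. We therefore do not show that the Higgs-inclusive partial factor is below the estimates of [2,6].

We have not bounded corrections beyond leading order, and the cuts in section 5 are inputs that we have not recast from event data. The first term of eq. (12), without the step function, uses only the gaugino mass ratios and the scaling $U\propto S^2$. The detailed running enters through the focus point term, the step function and eq. (15). The omitted bottom and tau Yukawa couplings matter at large $\tan\beta$, a region that is not used in eq. (15). The bounds do not apply to $\mu<0$, where the scattering amplitude has blind spots [20], or to a neutralino that is only part of the dark matter.

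## 7 Conclusions

We have bounded the Bayes factor of the CMSSM over classes of priors, with no upper limit on the superpartner masses and no use of the muon anomaly. At leading order, the $Z$ mass and the null results of LEP, the LHC and LZ lower its odds by a factor of at least 300 whenever $\rho,\rho'\le1$. For the logarithmic priors of table 1, the null results alone lower them by factors of at least 230 and 590.

No choice of $A_0/M_{1/2}$ or $\tan\beta$ avoids the total penalty. Nor does the focus point, whose contribution is at most the second term of eq. (12). Within our assumptions, and with a logarithmic prior on the overall scale, the penalty can be removed only by a sharply peaked prior on $\mu$ or $M_0/M_{1/2}$. A theory of supersymmetry breaking would have to supply that peak.

## Appendix A: Running of the Higgs soft masses

The one-loop solution is known [21]. We derive it in a form suited to inequalities.

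Let $\tau=\ln(M_G^2/Q_{\rm ren}^2)$ run from 0 to $T$, and put $z=\tau/T$. We use $\alpha_G^{-1}=26$ and $T/4\pi=14/3$, which give $\alpha_k^{-1}=(56.8,30.7,12.0)$ at 2 TeV. At that scale we take $y_t\sin\beta=0.80$. Define

$$g=7/39,\qquad b_k=(33/5,\,1,\,-3),\qquad C_k=(13/15,\,3,\,16/3),$$

$$\xi=\sum_k\frac{C_k\,gz}{1+b_kgz},\qquad\eta=\xi+z\frac{d\xi}{dz},\qquad E=\prod_k(1+b_kgz)^{C_k/b_k}.$$

The gaugino masses are $M_k=M/(1+b_kgz)$.

Let $Y=y_t^2/16\pi^2$ and $\Sigma=m_{\tilde Q}^2+m_{\tilde u}^2+m_{H_u}^2$, and let primes denote $d/d\tau$. With a suitable sign convention for $A_0$, the one-loop equations [1] are

$$Y'=Y\Big(\frac{E'}{E}-6Y\Big),\qquad A_t'=\xi'M-6YA_t,\qquad\Sigma'=\eta'M^2-6Y(\Sigma+A_t^2). \tag{A.1}$$

Set $I=\int Y(\Sigma+A_t^2)\,d\tau$. The Higgs soft masses at $\tau=T$ are

$$m_{H_d}^2=M_0^2+c_HM^2,\qquad m_{H_u}^2=m_{H_d}^2-3I,$$

$$c_H=\tfrac32\big[1-(1+g)^{-2}\big]+\tfrac1{22}\big[1-(1+b_1g)^{-2}\big]=0.4577 .$$

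Put $N=\exp(6\int Y\,d\tau)$ and $J=\int YA_t\,d\tau$. Then $N'=6Y(0)E$, and eq. (A.1) gives

$$\phi\equiv A_t+6J=A_0+\xi M,\qquad\psi\equiv\Sigma+6I=3M_0^2+\eta M^2 .$$

Direct differentiation shows that

$$(6JN)'=N'\phi,\qquad\big[N(6I+36J^2)\big]'=N'(\psi+\phi^2).$$

Let $r=1-1/N(T)$, and let a bar denote the average over $z\in[0,1]$ with weight $E$. Integrating,

$$6I=r\,\overline{(\psi+\phi^2)}-r^2\,\bar\phi^{\,2}. \tag{A.2}$$

Define $w=E(1)/\int_0^1E\,dz$ and $\xi_1=\xi(1)=2.602$. The identities

$$\frac{d(zE)}{dz}=(1+\xi)E,\qquad\frac{d(z\xi E)}{dz}=(\eta+\xi^2)E$$

give $\bar\xi=w-1$ and $\overline{\eta+\xi^2}=w\xi_1$. With $\zeta=w\xi_1-(w-1)^2$, eq. (A.2) becomes

$$6I=3rM_0^2+r\zeta M^2+r(1-r)\big[A_0+(w-1)M\big]^2. \tag{A.3}$$

Moreover $r=6Y(T)T/w=r_0/\sin^2\beta$, where $r_0=1.426/w$. Since $U=3I\sin^2\beta/c-m_{H_d}^2$,

$$U=\frac{r_0}{2c}\Big\{3M_0^2+\zeta M^2+(1-r)\big[A_0+(w-1)M\big]^2\Big\}-M_0^2-c_HM^2. \tag{A.4}$$

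It remains to bound $w$. The function $E$ is convex, because the positive SU(3) term dominates $d^2\ln E/dz^2$. Its values are:

| $z$ | 0 | 1/8 | 3/8 | 5/8 | 7/8 | 1 |
|---|---|---|---|---|---|---|
| $E$ | 1 | 1.232 | 1.905 | 3.068 | 5.278 | 7.188 |

The midpoint and trapezoid rules therefore give $2.87\le\int_0^1E\,dz\le2.98$. Hence

$$2.41\le w\le2.51,\qquad0.568\le r_0\le0.592,\qquad r\le0.74 .$$

It follows that

$$\tfrac12r_0\zeta=0.713\,(2+\xi_1-w-1/w)\ge1.207 .$$

Dropping the square in eq. (A.4) and using $c\le1$ gives $Q\ge(1.207-0.458)M^2$. Also $c_0=1-3r_0/(2c)$. This proves eq. (3).

For eq. (4), use $\zeta\le\xi_1+\xi_1^2/4<4.3$, $r<0.75$, $r(1-r)\le1/4$ and $|A_0+(w-1)M|\le6.51M$ in eq. (A.3). These give

$$m_{H_u}^2+m_{H_d}^2\ge0.875M_0^2-6.0M^2,$$

which is positive for $M_0\ge eM$.

## Appendix B: Consequences of the LZ limit

We assume $M_1\ge0.40$ and $\mu\ge0.09$. We use $m_Z^2=0.008315$, $s_W^2=0.231$ and $\hat v=0.2462$.

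### B.1 Neutralino mass and coupling

Eliminate the gaugino block from the neutralino mass matrix [1]. The eigenvalues $\lambda$ with $|\lambda|<\min(M_1,\mu)$ then solve $m_Z^2F(\lambda)=1$, where

$$F(\lambda)=K(\lambda)\,\frac{\lambda+\mu s}{\mu^2-\lambda^2},\qquad K(\lambda)=\frac{s_W^2}{M_1-\lambda}+\frac{c_W^2}{M_2-\lambda}. \tag{B.1}$$

On $[0,\min(M_1,\mu))$ the function $F$ increases to infinity and satisfies $F\le K/(\mu-\lambda)$. In particular $m_Z^2F(0.05)<0.6$, so there is exactly one positive root, and it exceeds 0.05. Since $|F(-\lambda)|<F(\lambda)$ for $\lambda>0$, this root is the lightest neutralino mass $m$.

The Higgs coupling is $g_\chi=\partial m/\partial v$ [20]. Differentiating $m_Z^2F(m)=1$ with $m_Z\propto v$ gives

$$\frac{2}{\hat v|g_\chi|}=\frac1{m+\mu s}+\frac{2m}{\mu^2-m^2}+\frac{1}{K}\frac{dK}{dm}. \tag{B.2}$$

The cross section is

$$\sigma_{\rm SI}=\frac{m_r^2m_N^2f_N^2\,g_\chi^2}{\pi\hat v^2m_h^4}\ge4.8\times10^{-43}\,g_\chi^2\ \text{cm}^2,$$

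where $m_N$ is the nucleon mass and $m_r$ the reduced mass. We have used the measured $m_h$ and $f_N=0.28$, which lies below the determination $0.308(18)$ of [22].

Put $d=M_1-m$. Eq. (B.1) gives $\mu^2-m^2\ge m_Z^2Km(1+s)$, and the last term of eq. (B.2) is at most $1/d$. The limit (8) therefore implies

$$\frac{1000}{\sqrt{\max(m,0.1)}}\le\frac1m+\frac{241}{(1+s)K}+\frac1d. \tag{B.3}$$

### B.2 Proof of eq. (9)

Suppose that $M_1\le M_*$. We first show that $m$ is very close to $M_1$. By convexity,

$$\frac1K\le s_W^2M_1+c_W^2M_2-m\le H-m,\qquad H=4.59\,(1+s)^{2/3}.$$

If $m\le0.39$, the left side of eq. (B.3) exceeds 1600, while the right side is below $20+1107+100$. Hence $0.39<m<4.29$.

Multiply eq. (B.3) by $\sqrt m$. The first term on the right is below 1.61. The second is below 913, because $\sqrt m(H-m)\le2(H/3)^{3/2}$. Thus $\sqrt m/d\ge85$.

Since $K\ge s_W^2/d$, the second term is also below $4480\,d/\sqrt m$. Applying this twice gives $\sqrt m/d\ge945$, and then $\sqrt m/d\ge993$.

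It follows that $t\equiv\sqrt m\ge0.631$. By eq. (B.1),

$$\mu^2\ge m^2+\frac{m_Z^2s_W^2}{d}\,(m+\mu s)\ge t^4+1.9\,t+\frac{1.9\,\mu s}{t}. \tag{B.4}$$

The corresponding quadratic equation in $\mu$ has one positive root. To prove $\mu\ge\mu_*$, it is therefore enough to show that

$$G(t)\equiv t^4+1.9\,t+1.9\,\mu_*s/t\ \ge\ \mu_*^2\qquad\text{for all }t\ge0.631 .$$

*Case $s\le0.35$.* Here $\mu_*s\le0.605$. The convex function $G$ has positive derivative at $t=0.631$, so its minimum is there. At that point

$$G-\mu_*^2\ge0.034-0.333s+2.24s^2>0 .$$

*Case $0.35\le s\le1$.* Use the tangent bound $t^4\ge2.048t-1.229$, followed by the arithmetic–geometric mean inequality. This gives

$$G-\mu_*^2\ge5.477\sqrt{\mu_*s}-1.229-\mu_*^2 .$$

The right side is concave in $s$. It exceeds 0.04 at $s=0.35$ and 0.09 at $s=1$, so it is positive throughout. This proves eq. (9).

### B.3 The condition $M_0\ge0.2M$

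Suppose that $M_0<0.2M$. Eqs. (2) and (3) give $\mu>1.7M_1$. Then

$$m_Z^2F(0.95M_1)\le\frac{5.6\,m_Z^2}{0.75M_1^2}<1,$$

so $m>0.95M_1$ and $m^2>0.189M^2$. The right-handed selectron has

$$m_{\tilde e_R}^2\le M_0^2+\tfrac2{11}\big[1-(1+b_1g)^{-2}\big]M^2+m_Z^2s_W^2<0.187M^2 .$$

It is lighter than the neutralino, so the point fails the cuts.
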